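\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{nota}{Notations}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\fVF}{\mathbf{f}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ecalc}{\mathcal{E}_{\mathrm{c}}}
\newcommand{\Ctest}{C^2_{\mathrm{c}}(E)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent$\diamond$\ \emph{#1}}

\title{A short proof of the Fokker-Planck-Kolmogorov equation\\
for general stochastic hybrid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

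\begin{abstract}
\noindent
A theorem of Bect states that, among three regularity conditions on a
general stochastic hybrid system, any two imply the third and yield the
generalized Fokker-Planck-Kolmogorov (FPK) equation. We give a simpler
proof, which shows that the spatial condition yields the equation by
itself. Under that condition Dynkin's formula is an identity between
measures, and its restriction to the guard set gives the intensity of
the forced jumps. One clause of the original statement, the
right-continuity of the mean jump intensity, can fail when the jump
rate is unbounded. We give a counterexample and a necessary and
sufficient condition for that clause. Everything else is proved with no
added hypothesis.

\medskip\noindent
\emph{Keywords:} general stochastic hybrid systems,
Fokker-Planck-Kolmogorov equation, mean jump intensity, forced jumps
\end{abstract}

\section{Introduction}

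The law $\mu_t$ of a diffusion with generator $L$ evolves according to
the Fokker-Planck-Kolmogorov (FPK) equation $\mu_t'=L^*\mu_t$. In a
General Stochastic Hybrid System (GSHS), as defined by
\citet{BL06}, the diffusion is interrupted by jumps. Some occur
spontaneously at a rate $\lambda$, and the others are forced when the
state reaches a guard set $G$. To write a forward equation one needs a
rate for the forced jumps too, and the model does not supply one.

\citet{Bect08} dealt with this by introducing the mean jump intensity.
His main result (Theorem~4 there, taken from \citealp{Bect07}, and
restated as Theorem~6 in \citealp{Bect09}) involves three regularity
assumptions, bearing on the jumps, on the time derivative $\mu_t'$ and
on $L^*\mu_t$. It says that any two imply the third, together with a
generalized FPK equation, and it is proved one pair at a time. We know
of no proof by another author. Forward equations integrated in time,
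with a measure accounting for the singular part of the dynamics, appear
in \citet{KS01} and, for piecewise deterministic processes, in
\citet{Gou18}. For a recent treatment in terms of densities and
boundary fluxes, see \citet{KL26}.

The contribution of this paper is a simpler proof, based on the
observation that the assumption on $L^*\mu_t$ alone produces the mean
jump intensity, the derivative and the equation. Apart from the
identities that define the model, we only use elementary integration
theory and the fact that test functions determine a measure. We also
correct the statement on one point: if $\lambda$ is unbounded, the
intensity obtained from the other two assumptions need not be
right-continuous. We determine exactly when it is.

Section~\ref{sec:gshs} recalls the model, and Section~\ref{sec:mji}
derives the two formulas on which the proof rests. The theorem is
stated and compared with the original in Section~\ref{sec:fpk}.
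Section~\ref{sec:ex} contains the examples and
Appendix~\ref{sec:proof} the proof.

\section{General Stochastic Hybrid Systems}
\label{sec:gshs}

The setting is that of \citet[Sections~2 and~3]{Bect08}.

\subsection{The hybrid state space}

Let $E$ be the disjoint sum of countably many modes, each of which is a
point or the closure of a connected open subset of a Euclidean space.
Its Borel sets form the class $\Ecal$, and the relatively compact ones
the class $\Ecalc$. We fix a Borel set $E^0$, whose complement
$G=E\setminus E^0$ is the \emph{guard}. The space $\Ctest$ consists of
the compactly supported $C^2$ functions on $E$, which need not vanish
on the boundaries of the modes.

The state $X$ is a Markov process with values in $E^0$. Its paths are
right-continuous, with left limits $X_t^-$ in $E$ and jump times
$0<\tau_1<\tau_2<\cdots$. An initial law $\mu_0$ is fixed, under which
the number $N_t$ of jumps in $(0;t]$ satisfies $\EE N_t<\infty$ for
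every $t$. The law of $X_t$ is written $\mu_t$.

\begin{nota}
For a measure $\nu$, a function $\varphi$ and a kernel $K$, we write
$\nu\varphi$ for the integral, $\varphi\nu$ for the measure with
density $\varphi$, and $|\nu|$ for the total variation measure. We put
$K\varphi(x)=\int K(x,\dd y)\varphi(y)$ and
$(\nu K)\varphi=\nu(K\varphi)$, and $I$ is the identity kernel. Radon
measures may be signed. Time integrals of measures are taken set by
set.
\end{nota}

\subsection{Diffusion and jumps}

The continuous motion is given by a $C^1$ vector field $\fVF_0$, by
$C^2$ vector fields $\fVF_1,\dots,\fVF_m$ and by a Wiener process $B$.
Let
$L=\sum_i\fVF_0^i\partial_i+\frac12\sum_{l\ge1}\sum_{i,j}
\fVF_l^i\fVF_l^j\partial_i\partial_j$,
with $L=0$ on the modes reduced to a point. For $\varphi\in C^2(E)$,
the process obeys It\^o's formula
\begin{equation}\label{eq:ito}
\begin{split}
\varphi(X_t)-\varphi(X_0)
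={}&\int_0^t L\varphi(X_s)\,\dd s
+\sum_{l=1}^m\int_0^t(\fVF_l\cdot\nabla\varphi)(X_s)\,\dd B^l_s\\
&+\sum_{\tau_k\le t}\bigl(\varphi(X_{\tau_k})-\varphi(X^-_{\tau_k})\bigr).
\end{split}
\end{equation}

The jumps are given by a Markov kernel $K$ from $E$ to $E^0$ and a
locally bounded measurable rate $\lambda:E^0\to\Rset_+$, which we
extend by zero to $G$. They obey the L\'evy system identity: for
measurable $\psi\ge0$,
\begin{equation}\label{eq:levy}
\EE\sum_{\tau_k\le t}\psi(X^-_{\tau_k},X_{\tau_k})
=\EE\int_{(0;t]}\int K(X_s^-,\dd y)\,\psi(X_s^-,y)\,\dd H_s,
\end{equation}
where
$H_t=\int_0^t\lambda(X_s)\,\dd s+\sum_{\tau_k\le t}\un_G(X^-_{\tau_k})$.

\section{Mean jump intensity}
\label{sec:mji}

Counting the jumps according to their point of departure defines a
positive measure
\[
R_t(\Gamma)=\EE\sum_{\tau_k\le t}\un_\Gamma(X^-_{\tau_k}),
\qquad\Gamma\in\Ecal,
\]
which increases with $t$ and has finite mass $\EE N_t$.

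\begin{defn}
A \emph{mean jump intensity} is a family $(r_t)_{t\ge0}$ of bounded
positive measures, with $t\mapsto r_t(\Gamma)$ measurable for each
$\Gamma\in\Ecal$, such that $R_t=\int_0^t r_s\,\dd s$ for all $t$.
\end{defn}

The next two formulas hold whether or not such a family exists. Both
are standard, the second being Dynkin's formula.

\begin{lem}
For all $t\ge0$ and $\varphi\in\Ctest$,
\begin{align}
\un_{E^0}R_t&=\int_0^t\lambda\mu_s\,\dd s,\label{eq:spont}\\
(\mu_t-\mu_0)\varphi&=\int_0^t\mu_s(L\varphi)\,\dd s+R_t(K-I)\varphi.
\label{eq:dynkin}
\end{align}
\end{lem}

\begin{proof}
Take $\psi(x,y)=\un_\Gamma(x)$ in \eqref{eq:levy}, with
$\Gamma\subset E^0$. The sum in $H$ contributes nothing, and
$X_s^-=X_s$ for almost every $s$, whence \eqref{eq:spont}. Next, for
$g\ge0$, the choices $\psi=g(y)$ and $\psi=Kg(x)$ have the same
right-hand side in \eqref{eq:levy}, so that
$\EE\sum_{\tau_k\le t}g(X_{\tau_k})=R_tKg$. Thus the jump sum in
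\eqref{eq:ito} has mean $R_t(K-I)\varphi$. The stochastic integrals
have bounded integrands, hence mean zero, and \eqref{eq:dynkin}
follows.
\end{proof}

\section{Generalized FPK equation}
\label{sec:fpk}

\subsection{Weak solutions}

Let $L^*\mu_t$ denote the linear form $\varphi\mapsto\mu_t(L\varphi)$
on $\Ctest$. By a \emph{derivative} of $\mu$ we mean a family
$(\mu_t')_{t\ge0}$ of Radon measures such that
$\mu_t(\Gamma)-\mu_0(\Gamma)=\int_0^t\mu_s'(\Gamma)\,\dd s$ for all
$t\ge0$ and $\Gamma\in\Ecalc$.

\begin{defn}[\citealp{Bect08}]
The family $\mu$ is a \emph{weak solution} of the generalized FPK
equation if each $L^*\mu_t$ is a Radon measure and if, for some mean
jump intensity $r$ and some derivative $\mu'$,
\begin{equation}\label{eq:fpk}
\mu_t'=L^*\mu_t+r_t(K-I)\qquad\text{on $\Ecalc$, for every $t\ge0$.}
\end{equation}
\end{defn}

\subsection{Conditions for the existence of a weak solution}

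As in \citet{Bect08}, a family of measures $(\nu_t)$ is called
\emph{right-continuous} if $t\mapsto\nu_t\varphi$ is a right-continuous
real function for each bounded measurable $\varphi$. We call it
\emph{regular} if, in addition, $t\mapsto|\nu_t|\varphi$ is locally
integrable for each such $\varphi$.\footnote{Measurability is
automatic: for $\varphi\ge0$, $|\nu_t|\varphi$ is the supremum of
$\nu_t((2\un_A-1)\varphi)$ over the sets $A$ of a countable algebra
generating $\Ecal$.}

\begin{thm}\label{thm:main}
Let a), b) and c) stand for the following properties:
\begin{enumerate}[label=\alph*),nosep]
\item there is a right-continuous mean jump intensity $r$;
\item $\mu$ has a regular derivative $\mu'$;
\item $(L^*\mu_t)_{t\ge0}$ is a regular family of Radon measures.
\end{enumerate}
Then:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item a) and b) imply c), and a) and c) imply b). In both cases
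\eqref{eq:fpk} holds with these $r$ and $\mu'$.
\item c) alone implies that $\mu$ is a weak solution. Moreover the
measures
\begin{equation}\label{eq:rho}
\rho_t=\lambda\mu_t+\un_G\,L^*\mu_t
\end{equation}
are then positive, and $R_t=\int_0^t\rho_s\,\dd s$.
\item Under c), property a) holds if and only if
\begin{equation}\label{eq:S}
t\mapsto\mu_t\lambda=\EE\lambda(X_t)
\quad\text{is finite and right-continuous,}
\end{equation}
and in that case $r=\rho$. This is always so when $\lambda$ is bounded.
\end{enumerate}
\end{thm}

Properties a)--c) are the three assumptions of
\citet[Theorem~4]{Bect08}. By (i) and (ii), any two of them make $\mu$
a weak solution. Two of the three implications between them are in (i).
The last one, from b) and c) to a), claims that a mean jump intensity
exists and that it is right-continuous. Existence is in (ii).
Right-continuity is false in general (Section~\ref{sec:counter}), and
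(iii) proves it in every case where it is true. For bounded $\lambda$
we recover the whole original statement in a stronger form: c) is
equivalent to the conjunction of a) and b).

\begin{rem}
Testing against all bounded $\varphi$ makes the measures in b) and c)
bounded. To admit unbounded Radon measures, one may restrict $\varphi$
in these two properties to have compact support. The same proof then
gives (i) and (ii), and shows that under c), property a) holds if and
only if $t\mapsto\rho_t(E)$ is finite and right-continuous. One reads
\eqref{eq:key} below on $\Ecalc$, and $R_t=\int_0^t\rho_s\,\dd s$
extends to $\Ecal$ by monotone convergence.
\end{rem}

\subsection{Comparison with the original proof}

The proof is in Appendix~\ref{sec:proof}; we compare it with the one in
\citet[Appendix~A]{Bect08}. Our first step is Bect's. So are the idea
of defining $\mu'$ by \eqref{eq:fpk} and the formula $\un_GL^*\mu_t$
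for the forced jumps, which he obtains under b) and c).

The difference lies in the two cases involving c). The original treats
them separately, each by an approximation argument and a monotone class
argument that are left to the reader. The second case also uses a
space-time identity with an auxiliary family of measures built from
$\mu'$. Here we pass from test functions to measures once, before
differentiating anything. At that stage $\mu_t-\mu_0$ and $R_t$ are
already bounded measures, so neither a) nor b) is needed, and both
cases are read from the single identity \eqref{eq:key}.

Our first two steps thus cover all that the original argument
establishes. The third has no counterpart there, since that argument
does not examine the boundedness or right-continuity of the spontaneous
part $\lambda\mu_t$.

\section{Examples}
\label{sec:ex}

\subsection{A model with forced jumps}

\begin{exmp}
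Following \citet[Section~3.2]{Bect08}, let $X$ move through $E=[0;1]$
at speed $v>0$ and return to $0$ on reaching $G=\{1\}$, with
$\lambda=0$. Start from the uniform law, which is stationary. Then
$\mu_t(L\varphi)=\int_0^1v\varphi'(x)\,\dd x$, that is,
$L^*\mu_t=v(\delta_1-\delta_0)$. So c) holds, and \eqref{eq:rho} gives
$r_t=v\delta_1$ without any counting of jumps.
\end{exmp}

\subsection{Two counterexamples with spontaneous jumps}
\label{sec:counter}

Let $E=E^0$ consist of isolated points $o$ and $x_n,y_n^+,y_n^-$
($n\ge1$). Then $L=0$, so c) holds for every initial law. Put
$\beta_n=\frac12(\delta_{y_n^+}+\delta_{y_n^-})$, let $\lambda(o)=0$,
and set
\begin{align*}
\lambda(x_n)&=n, & K(x_n,\cdot)&=\beta_n,\\
\lambda(y_n^\pm)&=n^2, &
K(y_n^\pm,\cdot)&=\tfrac1n\,\delta_o+\bigl(1-\tfrac1n\bigr)\delta_{y_n^\mp}.
\end{align*}
Started from $x_n$, this is a finite Markov chain. It leaves $x_n$ at
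rate $n$, then leaves the pair $\{y_n^+,y_n^-\}$ at rate $n$, and is
absorbed at $o$ after $n+1$ jumps on average. Let
$\kappa=1/\sum_n n^{-3}$.

\begin{exmp}
Take $\mu_0=\kappa\sum_n n^{-3}\delta_{x_n}$. Then
$\EE N_t\le\kappa\sum_n(n+1)n^{-3}<\infty$ and, by the symmetry between
$y_n^+$ and $y_n^-$,
\[
\mu_t=\delta_o+\sum_{n\ge1}\kappa n^{-3}e^{-nt}
\bigl[(\delta_{x_n}-\delta_o)+nt\,(\beta_n-\delta_o)\bigr].
\]
The time derivative of the $n$th term has total variation at most
$4\kappa n^{-2}$. Hence $\mu$ is continuously differentiable in the
total variation norm, and b) holds. However,
\[
\mu_t\lambda=\kappa\sum_{n\ge1}n^{-2}e^{-nt}+\kappa\sum_{n\ge1}te^{-nt}.
\]
The first sum is continuous. The second vanishes at $t=0$ and equals
$t/(e^t-1)$ for $t>0$, so it tends to $1$ as $t\downarrow0$. Thus
\eqref{eq:S} fails, although $\mu_t\lambda$ is bounded in $t$. By
Theorem~\ref{thm:main}(iii), a) fails while b) and c) hold.
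\end{exmp}

\begin{exmp}
Weakening the notion of right-continuity does not help. Take
$\mu_0=\kappa\sum_n n^{-3}\beta_n$, so that
$\mu_t=\delta_o+\kappa\sum_n n^{-3}e^{-nt}(\beta_n-\delta_o)$. As
before, $\EE N_t<\infty$ and b) and c) hold. If a mean jump intensity
were right-continuous merely on each singleton, \eqref{eq:spont} would
force $r_0=\lambda\mu_0$. This measure has mass
$\kappa\sum_n1/n=\infty$, whereas $r_0$ must be bounded.
\end{exmp}

\appendix
\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We use two textbook facts.
\begin{itemize}
\item[(U)] Two Radon measures that agree on $\Ctest$ are equal. (This
is uniqueness in the Riesz representation theorem, since $\Ctest$ is
dense in $C_{\mathrm c}(E)$.)
\item[(D)] A right-continuous, locally integrable function is at every
point the right derivative of its indefinite integral.
\end{itemize}
Note also that any mean jump intensity satisfies
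$\int_0^t|r_s(K-I)|(E)\,\dd s\le2\,\EE N_t$. As $K\varphi-\varphi$ is
bounded when $\varphi$ is, $r(K-I)$ is regular whenever $r$ is
right-continuous.

\step{Step 1: a) and b) imply c).}
The family $\nu_t=\mu_t'-r_t(K-I)$ is regular, and \eqref{eq:dynkin}
reads
\[
\int_0^t\nu_s\varphi\,\dd s=\int_0^t\mu_s(L\varphi)\,\dd s,
\qquad\varphi\in\Ctest.
\]
The integrand on the right is right-continuous, because the paths are
and $L\varphi$ is bounded and continuous. By (D), $L^*\mu_t=\nu_t$ for
every $t$. This gives c) and \eqref{eq:fpk}.

\step{Step 2: consequences of c).}
By c) and (U), formula \eqref{eq:dynkin} is an identity between
measures:
\begin{equation}\label{eq:key}
\mu_t-\mu_0=\int_0^tL^*\mu_s\,\dd s+R_tK-R_t.
\end{equation}
The measures $\mu_t$, $\mu_0$ and $R_tK$ are carried by $E^0$, so
restriction to $G$ leaves
\[
\un_GR_t=\int_0^t\un_GL^*\mu_s\,\dd s.
\]
The left side increases with $t$, hence $\un_GL^*\mu_t\ge0$ by (D).
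Adding \eqref{eq:spont} gives $R_t=\int_0^t\rho_s\,\dd s$. In
particular $\rho_s(E)<\infty$ for almost every $s$, and replacing
$\rho_s$ by zero at the other times gives a mean jump intensity.

For any mean jump intensity $r$, identity \eqref{eq:key} says that
$\mu_t':=L^*\mu_t+r_t(K-I)$ is a derivative of $\mu$. This proves (ii).
If $r$ is right-continuous then $\mu'$ is regular, which completes (i).

\step{Step 3: right-continuity.}
Still assuming c), Step~2 writes $\mu_t-\mu_0$ as
$\int_0^t\mu_s'\,\dd s$ with $|\mu'|$ locally integrable. So
$t\mapsto\mu_t\varphi$ is continuous for every bounded measurable
$\varphi$. If $\lambda$ is bounded, \eqref{eq:rho} now shows that
$\rho$ is right-continuous, which is a).

In general, choose sets $\Gamma_n\in\Ecalc$ increasing to $E$, with
$\lambda\le n$ on $\Gamma_n$. For the same reason, each family
$\un_{\Gamma_n}\rho$ is right-continuous.\footnote{Localizing to sets
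of bounded rate is customary for pure jump processes; see
\citet{FMS16}. The use of $\varphi$ and $1-\varphi$ below is the
familiar device from the portmanteau theorem.}
If a) holds, (D) gives $r_t=\rho_t$ on each $\Gamma_n$, hence on $E$,
so $t\mapsto\rho_t(E)$ is finite and right-continuous. Conversely,
suppose that it is. For measurable $0\le\varphi\le1$,
\[
\liminf_{s\downarrow t}\rho_s\varphi
\;\ge\;\sup_n\rho_t(\un_{\Gamma_n}\varphi)=\rho_t\varphi,
\]
and the same inequality for $1-\varphi$ gives
$\limsup_{s\downarrow t}\rho_s\varphi\le\rho_t\varphi$. So a) holds
with $r=\rho$. Finally, $\rho_t(E)=\mu_t\lambda+(L^*\mu_t)(G)$, and the
last term is finite and right-continuous by c). This proves (iii).
\qed

\end{document}
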